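\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\zb}{\overline{z}}
\newcommand{\Hv}{\vec{H}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

{\large \bfseries A short proof of topological recursion for monotone Hurwitz numbers}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\emph{Abstract.} Monotone Hurwitz numbers count factorisations of a permutation into transpositions whose larger entries weakly increase. Do, Dyer and Mathews proved that they are computed by topological recursion on the curve $xy^2+y+1=0$. We give a short proof of this theorem from the definitions. In the coordinate $s=\sqrt{1-4x}$, the cut-and-join recursion becomes an identity between even rational functions of $s$, and its principal part at $s=0$ is the topological recursion. The argument uses neither the polynomiality of monotone Hurwitz numbers nor any general property of topological recursion. Polynomiality follows as a corollary.

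\bigskip
\hrule

\tableofcontents

\section{Introduction} \label{sec:intro}

Fix a tuple $\mmu=(\mu_1,\ldots,\mu_n)$ of positive integers with sum $|\mmu|$. Up to normalisation, a simple Hurwitz number counts the transitive factorisations of a permutation of cycle type $\mmu$ into $2g-2+n+|\mmu|$ transpositions. The monotone Hurwitz number $\Hv_{g,n}(\mmu)$ retains only those in which the larger entries of the transpositions weakly increase. Goulden, Guay-Paquet and Novak introduced this count in their study of the HCIZ integral, and proved a cut-and-join recursion and a polynomiality theorem for it~\cite{GGN0,GGNpoly,GGNhciz}.

The topological recursion of Eynard and Orantin~\cite{EO} attaches correlation differentials $\omega_{g,n}$ to a curve carrying two meromorphic functions. The following theorem compares these with the \emph{free energies}
\[
F_{g,n}(x_1,\ldots,x_n)=\sum_{\mu_1,\ldots,\mu_n\geq 1}\Hv_{g,n}(\mu_1,\ldots,\mu_n)\,x_1^{\mu_1}\cdots x_n^{\mu_n}.
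\]

\begin{theorem}[Do, Dyer and Mathews~\cite{DDM}] \label{thm:toprec}
Let $\omega_{g,n}$ be the correlation differentials of $\mathbb{CP}^1$ with
\[
x(z)=\frac{z-1}{z^2}\qquad\text{and}\qquad y(z)=-z,
\]
and put $x_i=x(z_i)$. For all $g\geq0$ and $n\geq1$ with $(g,n)\neq(0,2)$, the expansion of $\omega_{g,n}$ at the point $z_1=\cdots=z_n=1$, where $x_1=\cdots=x_n=0$, is
\[
\omega_{g,n}=\frac{\partial^n F_{g,n}}{\partial x_1\cdots\partial x_n}\,\dd x_1\cdots\dd x_n.
\]
For $(g,n)=(0,2)$, the same holds after adding $\frac{\dd x_1\,\dd x_2}{(x_1-x_2)^2}$ to the right hand side.
\end{theorem}

Several proofs are known. The original one takes the polynomiality theorem of~\cite{GGNpoly} as input, symmetrises the cut-and-join recursion, and checks the cases $(0,3)$ and $(1,1)$ separately. Dunin-Barkowski, Kramer, Popolitov and Shadrin~\cite{DKPS} also assume polynomiality, and conclude with the characterisation of topological recursion by abstract loop equations~\cite{BS}. Theorem~\ref{thm:toprec} is furthermore a special case of results on monotone orbifold Hurwitz numbers~\cite{KPS}, on hypergeometric tau functions~\cite{BDKS}, and on Whittaker vectors for $\mathcal{W}$-algebras~\cite{CDO1}. The proof closest to ours is that of Chidambaram, Do{\l}\c{e}ga and Osuga~\cite{CDO2}, who treat the more general $\mathfrak{b}$-deformation. They convert the Virasoro-type constraints of~\cite{CDO1} into formal loop equations. They then use the theory of refined topological recursion~\cite{KO} to show that its correlators are the unique solution.

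The proof in this paper quotes no earlier result. It consists of the cut-and-join recursion, which we derive, and a single induction that treats every $(g,n)$ with $2g-2+n>0$ in the same way. Write $W_{g,n}=\partial^nF_{g,n}/\partial x_1\cdots\partial x_n$ and $s=\sqrt{1-4x}$, where $x=x_1$. The inductive step puts the cut-and-join recursion in the form
\[
s\,W_{g,n}=xQ-R.
\]
Here, $Q$ is the quadratic expression from the topological recursion, and $R$ is regular at $s=0$. Both are visibly even in $s$. A power series has no poles on the diagonals, so by evenness $sW_{g,n}$ has none on the antidiagonals either. Its only pole is then at $s=0$, and it equals the principal part of $xQ$ there. This is the topological recursion.

The underlying method is due to Eynard~\cite{Eyn}, who located the poles of one-matrix model correlators by induction from the loop equations and then applied Cauchy's formula. Related passages from Virasoro constraints to topological recursion occur for dessins d'enfant~\cite{KZ} and for the generalised Br\'ezin--Gross--Witten model~\cite{WYZ}. The combinatorics in Section~\ref{sec:mono} is due to Jucys~\cite{Juc} and to Goulden, Guay-Paquet and Novak~\cite{GGN0}. Our contribution is to reduce Theorem~\ref{thm:toprec} to the one identity above, which delivers the pole structure and the recursion together.

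Do, Dyer and Mathews also found a quantum curve. It concerns the \emph{wave function}
\[
Z(x,\hbar)=\exp\bigg[\sum_{g\geq0}\sum_{n\geq1}\frac{\hbar^{2g-2+n}}{n!}\,F_{g,n}(x,\ldots,x)\bigg]\in\mathbb{Q}[[x\hbar^{-1},\hbar]],
\]
and we include a proof because it needs only a few further lines.

\begin{theorem}[Do, Dyer and Mathews~\cite{DDM}] \label{thm:qcurve}
With $\widehat{x}=x$ and $\widehat{y}=-\hbar\frac{\partial}{\partial x}$, we have $[\widehat{x}\widehat{y}^2+\widehat{y}+1]\,Z(x,\hbar)=0$.
\end{theorem}

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:mono} defines the monotone Hurwitz numbers and derives the cut-and-join recursion.
\item Section~\ref{sec:toprec} recalls the topological recursion and writes it in the coordinate $s$.
\item Sections~\ref{sec:proof} and~\ref{sec:qcurve} prove Theorems~\ref{thm:toprec} and~\ref{thm:qcurve}, respectively.
\item Section~\ref{sec:applications} deduces polynomiality.
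\end{itemize}

Throughout, $S=\{2,\ldots,n\}$, and a subscript $I\subseteq S$ denotes the tuple indexed by $I$. We call $(g,n)$ \emph{stable} if $2g-2+n>0$. A circle over a sum excludes the terms having a factor of type $(0,1)$.

\section{Monotone Hurwitz numbers} \label{sec:mono}

\subsection{Definition and conjugation invariance}

A factorisation $\sigma=(a_1~b_1)\circ\cdots\circ(a_m~b_m)$ in the symmetric group $S_d$, written with $a_i<b_i$, is \emph{monotone} if $b_1\leq\cdots\leq b_m$. Its \emph{graph} has vertices $1,\ldots,d$ and edges $\{a_i,b_i\}$. The factorisation is \emph{transitive} if its factors generate a transitive subgroup, that is, if its graph is connected.

\begin{definition}
Let $d=|\mmu|$. Then $d!\,\Hv_{g,n}(\mmu)$ is the number of transitive monotone factorisations in $S_d$ with $2g-2+n+d$ factors, together with a labelling of the cycles of the product by $1,\ldots,n$ such that cycle $i$ has length $\mu_i$.
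\end{definition}

For $\sigma\in S_d$, let $N(\sigma)$ be the sum of $\hbar^m$ over all monotone factorisations of $\sigma$, where $m$ is the number of factors. Let $T(\sigma)$ be the same sum over the transitive ones.

\begin{lemma} \label{lem:class}
The series $N(\sigma)$ and $T(\sigma)$ depend only on the cycle type of $\sigma$.
\end{lemma}

\begin{proof}
Put $J_k=(1~k)+\cdots+(k-1~~k)$. Expanding geometric series gives
\begin{equation} \label{eq:jucys}
\sum_{\sigma\in S_d}N(\sigma)\,\sigma=(1-\hbar J_2)^{-1}\cdots(1-\hbar J_d)^{-1}.
\end{equation}
The inverse of this element is
\[
(1-\hbar J_d)\cdots(1-\hbar J_2)=\sum_{\sigma\in S_d}(-\hbar)^{d-c(\sigma)}\,\sigma,
\]
where $c$ counts cycles. This follows by induction on $d$. Indeed, each $\sigma\in S_d$ arises from a unique $\rho\in S_{d-1}$, either by adding the fixed point $d$ or as $(a~d)\circ\rho$ for a unique $a<d$. The first operation adds a cycle and the second does not. So the inverse of~\eqref{eq:jucys} is central, and hence so is~\eqref{eq:jucys}. This proves the claim for $N$.

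A monotone factorisation restricts to a transitive monotone factorisation on each component of its graph. Conversely, monotone factorisations on disjoint sets commute, and they have exactly one monotone interleaving because they share no value $b_i$. Therefore
\begin{equation} \label{eq:components}
N(\sigma)=\sum_{\pi}\prod_{B\in\pi}T(\sigma|_B),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\ldots,d\}$ into unions of cycles of $\sigma$, and each block $B$ is identified with $\{1,\ldots,|B|\}$ in increasing order. The one-block term is $T(\sigma)$, so the claim for $T$ follows by induction on $d$.
\end{proof}

For $g\in\mathbb{Z}$, we may thus define $M_g(\mmu)$ to be the coefficient of $\hbar^{2g-2+n+|\mmu|}$ in $T(\sigma)$, for any $\sigma$ of cycle type $\mmu$. By the sign of $\sigma$, no other powers of $\hbar$ occur. There are $|\mmu|!/(\mu_1\cdots\mu_n)$ permutations with labelled cycles of lengths $\mu_1,\ldots,\mu_n$, so $M_g(\mmu)=\mu_1\cdots\mu_n\,\Hv_{g,n}(\mmu)$. Hence
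\[
W_{g,n}:=\frac{\partial^nF_{g,n}}{\partial x_1\cdots\partial x_n}=\sum_{\mu_1,\ldots,\mu_n\geq1}M_g(\mmu)\,x_1^{\mu_1-1}\cdots x_n^{\mu_n-1},
\]
which is a symmetric formal power series.

\subsection{Monotone cut-and-join recursion}

\begin{proposition}[Monotone cut-and-join recursion~\cite{GGN0}] \label{pro:cutjoin}
We have $M_g=0$ for $g<0$. For $g\geq0$ and $n\geq1$,
\begin{equation} \label{eq:cutjoin}
\begin{aligned}
W_{g,n}(x,x_S)={}&\delta_{g,0}\delta_{n,1}+\sum_{j\in S}\frac{\partial}{\partial x_j}\,\frac{x\,W_{g,n-1}(x,x_{S\setminus j})-x_j\,W_{g,n-1}(x_S)}{x-x_j}\\
&+x\,W_{g-1,n+1}(x,x,x_S)+x\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}W_{g_1,|I|+1}(x,x_I)\,W_{g_2,|J|+1}(x,x_J).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $d=|\mmu|$ and $m=2g-2+n+d$. The only transitive factorisation with $m=0$ has $g=0$ and $\mmu=(1)$, and it gives the term $\delta_{g,0}\delta_{n,1}$. Suppose that $m\geq1$. By Lemma~\ref{lem:class}, we may choose $\sigma$ with cycles $C_1,\ldots,C_n$ of lengths $\mu_1,\ldots,\mu_n$ and with $d\in C_1$.

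A transitive monotone factorisation of $\sigma$ involves $d$, so its last factor is $(a~d)$ for some $a<d$. Deleting this factor gives a bijection with the monotone factorisations of $\sigma'=\sigma\circ(a~d)$ into $m-1$ factors whose graph becomes connected on adding the edge $\{a,d\}$. There are two cases.
\begin{itemize}
\item Suppose that $a$ is one of the $\mu_j$ elements of $C_j$, with $j\in S$. Then $a$ and $d$ lie in a common cycle of $\sigma'$, of length $\mu_1+\mu_j$. So the graph is already connected.
\item Suppose that $a\in C_1$. Then $C_1$ splits into a cycle of length $\alpha$ containing $d$ and a cycle of length $\beta$ containing $a$, and each pair of positive integers with $\alpha+\beta=\mu_1$ occurs for exactly one $a$. Either the graph is connected, or it has two components containing $d$ and $a$, respectively. In the latter case, the other cycles are shared between the components as $I\sqcup J=S$, and the factorisation amounts to a transitive monotone factorisation on each component.
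\end{itemize}
The number of factors and of cycles determines the genus in each case, and we obtain
\[
M_g(\mu_1,\mmu_S)=\sum_{j\in S}\mu_j\,M_g(\mu_1+\mu_j,\mmu_{S\setminus j})+\sum_{\alpha+\beta=\mu_1}\bigg[M_{g-1}(\alpha,\beta,\mmu_S)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}M_{g_1}(\alpha,\mmu_I)\,M_{g_2}(\beta,\mmu_J)\bigg].
\]
If $g<0$, every term on the right has a factor of negative genus, so $M_g=0$ by induction on $m$. To obtain~\eqref{eq:cutjoin}, multiply by $x^{\mu_1-1}\prod_{j\in S}x_j^{\mu_j-1}$ and sum over $\mmu$, using
\[
\sum_{\mu_1+\mu_j=k}\mu_j\,x^{\mu_1-1}x_j^{\mu_j-1}=\frac{\partial}{\partial x_j}\,\frac{x^k-x_j^k}{x-x_j}. \qedhere
\]
\end{proof}

\section{Topological recursion} \label{sec:toprec}

\subsection{Definition}

We give the definition only for the curve of Theorem~\ref{thm:toprec}, with the conventions of~\cite{DDM}.

{\bf Input.} The differential $\dd x=(2-z)z^{-3}\,\dd z$ has a single zero, at $z=2$. The involution that fixes this point and preserves $x$ is $\zb=\frac{z}{z-1}$.

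{\bf Base cases.} Set $\omega_{0,1}=-y\,\dd x=z\,\dd x$ and $\omega_{0,2}=\frac{\dd z_1\,\dd z_2}{(z_1-z_2)^2}$.

{\bf Output.} For stable $(g,n)$, set
\begin{equation} \label{eq:toprec}
\omega_{g,n}(z_1,z_S)=\Res_{z=2}\,K(z_1,z)\bigg[\omega_{g-1,n+1}(z,\zb,z_S)+\sum^{\circ}_{\substack{g_1+g_2=g\\ I\sqcup J=S}}\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|J|+1}(\zb,z_J)\bigg].
\end{equation}
Terms of negative genus are zero, and for an arbitrary base point $o$ the kernel is
\[
K(z_1,z)=-\frac{\int_o^z\omega_{0,2}(z_1,\,\cdot\,)}{[y(z)-y(\zb)]\,\dd x(z)}.
\]

\subsection{A change of coordinate}

Put $s=\frac{2}{z}-1$. The involution becomes $s\mapsto-s$, the zero of $\dd x$ becomes $s=0$, and
\begin{equation} \label{eq:coordinate}
z=\frac{2}{1+s},\qquad x=\frac{1-s^2}{4},\qquad \dd x=-\frac{s\,\dd s}{2},\qquad 1-2xz=s,\qquad z-\zb=-\frac{s}{x}.
\end{equation}
The expansion point $z=1$ becomes $s=1$, where $s=\sqrt{1-4x}=1-2x-\cdots$. From now on, we use the $s_i$ as arguments, so that $W_{g,n}(s_1,\ldots,s_n)$ is a power series in $s_1-1,\ldots,s_n-1$.

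Write $\omega_{g,n}=w_{g,n}(s_1,\ldots,s_n)\,\dd x_1\cdots\dd x_n$. For $(g,n)\neq(0,2)$, Theorem~\ref{thm:toprec} asserts that $w_{g,n}=W_{g,n}$. Since $\omega_{0,2}$ is invariant under M\"obius transformations,
\begin{equation} \label{eq:w02}
w_{0,2}(s_1,s_2)=\frac{4}{s_1s_2(s_1-s_2)^2}.
\end{equation}
For a fixed stable $(g,n)$, define
\begin{equation} \label{eq:Q}
Q(s)=-w_{g-1,n+1}(s,-s,s_S)-\sum^{\circ}_{\substack{g_1+g_2=g\\ I\sqcup J=S}}w_{g_1,|I|+1}(s,s_I)\,w_{g_2,|J|+1}(-s,s_J).
\end{equation}

\begin{lemma} \label{lem:principal}
If $Q$ is an even rational function of $s$, then $s\,w_{g,n}(s,s_S)$ is the principal part of $xQ$ at $s=0$.
\end{lemma}

\begin{proof}
The bracket in~\eqref{eq:toprec} is $-Q\,(\dd x)^2\,\dd x_2\cdots\dd x_n$. By~\eqref{eq:coordinate}, the kernel is
\[
K=-\Big(\frac{1}{s_1-s}-\frac{1}{s_1-s(o)}\Big)\frac{x\,\dd s_1}{s\,\dd x}.
\]
Substituting $\dd x=-\frac12s\,\dd s$ and $\dd x_1=-\frac12s_1\,\dd s_1$ turns~\eqref{eq:toprec} into
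\[
s_1\,w_{g,n}(s_1,s_S)=\Res_{s=0}\Big(\frac{1}{s_1-s}-\frac{1}{s_1-s(o)}\Big)\,xQ\,\dd s.
\]
The second fraction contributes nothing, because an even function has no residue at $0$. The first is $\sum_{k\geq0}s^ks_1^{-k-1}$, so it extracts the principal part of $xQ$ and evaluates it at $s_1$.
\end{proof}

\section{Topological recursion for monotone Hurwitz numbers} \label{sec:proof}

\subsection{The unstable cases}

For $(g,n)=(0,1)$, equation~\eqref{eq:cutjoin} is $W_{0,1}=1+xW_{0,1}^2$, which has a unique power series solution. Since $z=1+xz^2$, we obtain $W_{0,1}=z=w_{0,1}$.

For any other $(g,n)$, the two terms in the last sum of~\eqref{eq:cutjoin} that contain $W_{0,1}$ contribute $2xzW_{g,n}$. Moving them to the left and using $1-2xz=s$ gives
\begin{equation} \label{eq:cutjoin2}
\begin{aligned}
s\,W_{g,n}(s,s_S)={}&\sum_{j\in S}\frac{\partial}{\partial x_j}\,\frac{x\,W_{g,n-1}(s,s_{S\setminus j})-x_j\,W_{g,n-1}(s_S)}{x-x_j}\\
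&+x\,W_{g-1,n+1}(s,s,s_S)+x\sum^{\circ}_{\substack{g_1+g_2=g\\ I\sqcup J=S}}W_{g_1,|I|+1}(s,s_I)\,W_{g_2,|J|+1}(s,s_J).
\end{aligned}
\end{equation}
Here, $\frac{\partial}{\partial x_j}=-\frac{2}{s_j}\frac{\partial}{\partial s_j}$ and $x-x_j=\frac14(s_j^2-s^2)$.

\begin{proposition} \label{pro:02}
We have $W_{0,2}(s_1,s_2)=\dfrac{4}{s_1s_2(s_1+s_2)^2}$, and hence
\begin{equation} \label{eq:sheets}
w_{0,2}(s_1,s_2)=W_{0,2}(s_1,s_2)+\frac{1}{(x_1-x_2)^2}\qquad\text{and}\qquad -w_{0,2}(s_1,-s_2)=W_{0,2}(s_1,s_2).
\end{equation}
\end{proposition}

\begin{proof}
Since $xz=\frac12(1-s)$, equation~\eqref{eq:cutjoin2} reads
\[
s_1W_{0,2}=\frac{\partial}{\partial x_2}\,\frac{x_1z_1-x_2z_2}{x_1-x_2}=-\frac{2}{s_2}\frac{\partial}{\partial s_2}\,\frac{2}{s_1+s_2}=\frac{4}{s_2(s_1+s_2)^2}.
\]
Comparison with~\eqref{eq:w02} gives the second identity in~\eqref{eq:sheets}. It also gives $w_{0,2}-W_{0,2}=16/(s_1^2-s_2^2)^2$, which is the first.
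\end{proof}

\subsection{Proof of Theorem~\ref{thm:toprec}}

Only the stable cases remain. We prove by induction on $2g-2+n$ that, for every stable $(g,n)$,
\begin{equation} \label{eq:claim}
w_{g,n}=W_{g,n}\in(s_1\cdots s_n)^{-3}\,\mathbb{Q}[s_1^{-2},\ldots,s_n^{-2}].
\end{equation}
Fix a stable $(g,n)$. Each function in~\eqref{eq:Q} or on the right of~\eqref{eq:cutjoin2} either has type $(0,2)$ or is covered by the inductive hypothesis. In particular, each is rational and symmetric.

{\bf Step 1: the key identity.} Every $w$ in~\eqref{eq:Q} satisfies $-w(\ldots,-s,\ldots)=W(\ldots,s,\ldots)$, by~\eqref{eq:claim} in the stable cases and by~\eqref{eq:sheets} in type $(0,2)$. Apply this to the first term of~\eqref{eq:Q} and to the second factor of each product. The first factor of each product equals the corresponding $W$, except that $w_{0,2}(s,s_j)$ has the additional term $(x-x_j)^{-2}$. Therefore
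\begin{equation} \label{eq:QW}
Q=W_{g-1,n+1}(s,s,s_S)+\sum^{\circ}_{\substack{g_1+g_2=g\\ I\sqcup J=S}}W_{g_1,|I|+1}(s,s_I)\,W_{g_2,|J|+1}(s,s_J)+\sum_{j\in S}\frac{W_{g,n-1}(s,s_{S\setminus j})}{(x-x_j)^2}.
\end{equation}
Since $\frac{\partial}{\partial x_j}(x-x_j)^{-1}=(x-x_j)^{-2}$, equation~\eqref{eq:cutjoin2} now becomes
\begin{equation} \label{eq:key}
s\,W_{g,n}(s,s_S)=xQ-R,\qquad\text{where}\quad R=\sum_{j\in S}\frac{\partial}{\partial x_j}\,\frac{x_j\,W_{g,n-1}(s_S)}{x-x_j}.
\end{equation}
In particular, $W_{g,n}$ is a rational function.

{\bf Step 2: the poles.} Regard $sW_{g,n}$ as a function of $s$ with coefficients in $\mathbb{Q}(s_2,\ldots,s_n)$. It has the following properties.
\begin{itemize}
\item \emph{It is even.} The map $s\mapsto-s$ fixes the first term of~\eqref{eq:Q}, by symmetry, and permutes the terms of the sum. So $Q$ is even, while $R$ depends on $s$ only through $x$.

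\item \emph{It vanishes at infinity, and its poles lie among $0$ and the $\pm s_j$.} The possible poles can be read from~\eqref{eq:QW} and~\eqref{eq:key}. As $s\to\infty$, the first term of~\eqref{eq:QW} is $O(s^{-4})$, and every other term is a product of two factors that are $O(s^{-3})$. Hence $xQ$ is $O(s^{-2})$, and so is $R$.

\item \emph{It has no pole at $s=s_j$.} Write $W_{g,n}=P/D$ for coprime polynomials $P$ and $D$ in $s,s_2,\ldots,s_n$. As $W_{g,n}$ is a power series at $(1,\ldots,1)$, we may set $s=s_j$ in the identity $P=DW_{g,n}$. So if $s-s_j$ divided $D$, it would also divide $P$.
\end{itemize}
By evenness, there is no pole at $s=-s_j$ either. Thus $sW_{g,n}$ is a polynomial in $s^{-2}$ without constant term. Since $W_{g,n}$ is symmetric, the same holds in each variable, so $D$ is a monomial and $W_{g,n}\in(s_1\cdots s_n)^{-3}\,\mathbb{Q}[s_1^{-2},\ldots,s_n^{-2}]$.

{\bf Step 3: the principal part.} By Step 2, $sW_{g,n}$ is its own principal part at $s=0$. Since $R$ is regular there, equation~\eqref{eq:key} shows that $sW_{g,n}$ is the principal part of $xQ$. By Lemma~\ref{lem:principal}, so is $s\,w_{g,n}$. This establishes~\eqref{eq:claim} and proves Theorem~\ref{thm:toprec}. \qed

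\begin{example} \label{ex:small}
The induction needs no stable base case, but the first two cases illustrate it. For $(g,n)=(1,1)$, we have $Q=s^{-4}$. For $(g,n)=(0,3)$, we have $Q=32\,s^{-2}(s_2s_3)^{-3}+O(1)$ as $s\to0$. Taking principal parts of $xQ$ gives
\[
W_{1,1}=\frac{1}{4}\big(s_1^{-5}-s_1^{-3}\big)\qquad\text{and}\qquad W_{0,3}=\frac{8}{(s_1s_2s_3)^3}.
\]
In the original coordinate, $\omega_{1,1}=\frac{z_1-1}{(z_1-2)^4}\,\dd z_1$ and $\omega_{0,3}=8\prod_{i=1}^3\frac{\dd z_i}{(z_i-2)^2}$, in agreement with~\cite{DDM}.
\end{example}

\section{The quantum curve for monotone Hurwitz numbers} \label{sec:qcurve}

The following is the argument of~\cite{DDM}, with the Stirling numbers used there replaced by their generating function.

\begin{proof}[Proof of Theorem~\ref{thm:qcurve}]
A permutation with $n$ cycles has $n!$ labellings, and a factorisation in $S_d$ with $m$ factors has $2g-2+n=m-d$. Hence
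\[
\log Z=\sum_{d\geq1}\frac{x^d}{d!\,\hbar^d}\sum_{\sigma\in S_d}T(\sigma).
\]
Summing~\eqref{eq:components} over $\sigma$ shows that exponentiation replaces $T$ by $N$ and adds the constant term $1$. To find $\sum_\sigma N(\sigma)$, send every permutation to $1$ in~\eqref{eq:jucys}, so that $J_k$ becomes $k-1$. This gives
\[
Z=\sum_{d\geq0}A_d\,x^d,\qquad\text{where}\quad A_d=\frac{1}{d!\,\hbar^d}\prod_{k=0}^{d-1}\frac{1}{1-k\hbar}.
\]
The coefficient of $x^d$ in $[\widehat{x}\widehat{y}^2+\widehat{y}+1]\,Z$ is $A_d-(d+1)\hbar(1-d\hbar)A_{d+1}$, which is zero.
\end{proof}

\section{Applications} \label{sec:applications}

The polynomial structure assumed in~\cite{DDM,DKPS} can now be read from~\eqref{eq:claim}.

\begin{corollary}[Polynomiality~\cite{GGNpoly}]
For stable $(g,n)$, there is a symmetric polynomial $\vec{P}_{g,n}$ with rational coefficients and of degree at most $3g-3+n$ such that
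\[
\Hv_{g,n}(\mu_1,\ldots,\mu_n)=\vec{P}_{g,n}(\mu_1,\ldots,\mu_n)\prod_{i=1}^n\binom{2\mu_i}{\mu_i}.
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:claim}, $W_{g,n}$ is a finite sum $\sum c_{k_1,\ldots,k_n}\prod_is_i^{-2k_i-3}$ with all $k_i\geq0$. The binomial theorem gives
\[
s^{-2k-3}=\frac{\partial}{\partial x}\sum_{\mu\geq1}\binom{2\mu}{\mu}\,p_k(\mu)\,x^\mu,\qquad\text{where}\quad p_k(\mu)=\frac{1}{2\,(2k+1)!!}\prod_{l=1}^k(2\mu+2l-1).
\]
So we may take $\vec{P}_{g,n}=\sum c_{k_1,\ldots,k_n}\prod_ip_{k_i}(\mu_i)$.

For the degree, replace every $s_i$ by $\lambda s_i$. We claim that $W_{g,n}$ then has a pole of order at most $6g-6+5n$ at $\lambda=0$. This holds for $W_{0,2}$. Inductively, each term of~\eqref{eq:QW} and of $R$ has a pole of order at most $6g-7+5n$, so the claim follows from~\eqref{eq:key}. Thus $\sum_i(2k_i+3)\leq6g-6+5n$ for every monomial that occurs, which means that $\sum_ik_i\leq3g-3+n$.
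\end{proof}

For instance, Example~\ref{ex:small} yields $\vec{P}_{1,1}(\mu_1)=\frac{1}{12}(\mu_1-1)$ and $\vec{P}_{0,3}=1$.

\begin{thebibliography}{99}

\bibitem{BS} G.~Borot and S.~Shadrin. Blobbed topological recursion: properties and applications. arXiv:1502.00981.

\bibitem{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin. Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type. \emph{J. Lond. Math. Soc.}, 109, 2024.

\bibitem{CDO1} N.~K. Chidambaram, M.~Do{\l}\c{e}ga, and K.~Osuga. $b$-Hurwitz numbers from Whittaker vectors for $\mathcal{W}$-algebras. arXiv:2401.12814.

\bibitem{CDO2} N.~K. Chidambaram, M.~Do{\l}\c{e}ga, and K.~Osuga. $\mathfrak{b}$-Hurwitz numbers from refined topological recursion. arXiv:2412.17502.

\bibitem{DDM} N.~Do, A.~Dyer, and D.~V. Mathews. Topological recursion and a quantum curve for monotone Hurwitz numbers. \emph{J. Geom. Phys.}, 120:19--36, 2017. arXiv:1408.3992.

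\bibitem{DKPS} P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov, and S.~Shadrin. Cut-and-join equation for monotone Hurwitz numbers revisited. arXiv:1807.04197.

\bibitem{Eyn} B.~Eynard. Topological expansion for the 1-hermitian matrix model correlation functions. arXiv:hep-th/0407261.

\bibitem{EO} B.~Eynard and N.~Orantin. Invariants of algebraic curves and topological expansion. \emph{Commun. Number Theory Phys.}, 1:347--452, 2007.

\bibitem{GGN0} I.~P. Goulden, M.~Guay-Paquet, and J.~Novak. Monotone Hurwitz numbers in genus zero. \emph{Canad. J. Math.}, 65:1020--1042, 2013. arXiv:1204.2618.

\bibitem{GGNpoly} I.~P. Goulden, M.~Guay-Paquet, and J.~Novak. Polynomiality of monotone Hurwitz numbers in higher genera. \emph{Adv. Math.}, 238:1--23, 2013. arXiv:1210.3415.

\bibitem{GGNhciz} I.~P. Goulden, M.~Guay-Paquet, and J.~Novak. Monotone Hurwitz numbers and the HCIZ integral. \emph{Ann. Math. Blaise Pascal}, 21:71--89, 2014.

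\bibitem{Juc} A.-A.~A. Jucys. Symmetric polynomials and the center of the symmetric group ring. \emph{Rep. Math. Phys.}, 5:107--112, 1974.

\bibitem{KZ} M.~Kazarian and P.~Zograf. Virasoro constraints and topological recursion for Grothendieck's dessin counting. \emph{Lett. Math. Phys.}, 105:1057--1084, 2015.

\bibitem{KO} O.~Kidwai and K.~Osuga. Quantum curves from refined topological recursion: the genus 0 case. \emph{Adv. Math.}, 432, 2023.

\bibitem{KPS} R.~Kramer, A.~Popolitov, and S.~Shadrin. Topological recursion for monotone orbifold Hurwitz numbers: a proof of the Do--Karev conjecture. arXiv:1909.02302.

\bibitem{WYZ} Z.~Wang, C.~Yang, and Q.~Zhang. BKP-affine coordinates and emergent geometry of generalized Br\'ezin--Gross--Witten tau-functions. arXiv:2301.01131.

\end{thebibliography}

\end{document}
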